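\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\renewcommand{\L}{\mathcal L}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\catqot}{/\hskip-3pt/}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\q}{\quad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
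\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title[Singular principal bundles on nodal curves]{An elementary approach to singular principal bundles on nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz Casta\~neda and Schmitt obtained a projective moduli space for semistable singular principal bundles on a reducible nodal curve by identifying these objects with the $\delta$-semistable pseudo bundles, for large $\delta$. We give a short proof of their theorem which takes place on the nodal curve itself. One consequence of the Riemann--Roch theorem bounds the sheaves involved and also shows that a degenerate pseudo bundle is destabilized by its radical. The resulting threshold for $\delta$ is explicit and uniform over the moduli space of stable curves.
\end{abstract}
\maketitle

\section*{Introduction.}

When a smooth projective curve degenerates to a nodal one, its semistable vector bundles degenerate to torsion free sheaves. This is the basis of Pandharipande's compactification of the universal moduli space of vector bundles over $\ol{\mathcal M}_g$ \cite{Pan}. For a semisimple structure group $G$ with a faithful representation $\sigma\colon G\lra\SL(V)$, a similar role is played by pseudo $G$-bundles. These are torsion free sheaves with a reduction of the structure group to $G$ which is allowed to degenerate. They come with a notion of semistability for each $\delta\in\Q_{>0}$, and Mu\~noz Casta\~neda constructed the moduli space for each fixed $\delta$ \cite{MunPap}. The objects of geometric interest are the singular principal $G$-bundles, i.e., the pseudo $G$-bundles which degenerate at only finitely many points. Their semistability is defined by means of parabolic reductions and involves no parameter.

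To link the two notions, one has to let $\delta$ grow. On smooth varieties, this was done by Schmitt with the help of the instability flag \cite{SchGlob} and by G\'omez, Langer, Schmitt, and Sols \cite{GLSS}; a stack theoretic construction of the resulting moduli spaces is given in \cite{GHZ}. Langer treated irreducible singular varieties \cite{Lan}. For arbitrary nodal curves, Mu\~noz Casta\~neda and Schmitt showed that the two notions agree for large $\delta$, so that semistable singular principal $G$-bundles have a projective moduli space (\cite{MS}, Theorem 3.3). Wilson has applied this theorem to conformal blocks \cite{Wil}.

The argument of \cite{MS} is the simplest one known to us for reducible curves. It transfers the problem to generalized parabolic bundles on the normalization. There, it compares two kinds of Harder--Narasimhan filtrations and uses the semistability of tensor products of semistable bundles. The passage to large $\delta$ is referred to an adaptation of \cite{GLSS}, Corollary 4.2.2. Finally, the outcome is interpreted through the Hilbert--Mumford criterion for a subgroup of a product of general linear groups over function fields.

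In this note, we prove the theorem without these tools (Theorem \ref{thm:Main}). There are two main simplifications. First, the tensor product theorem is only needed up to a bounded error, and in this form it follows from the Riemann--Roch theorem on any reduced curve (Lemma \ref{lem:RR}). So, neither the normalization nor parabolic structures appear. Second, no search for a destabilizing filtration of a degenerate pseudo bundle is necessary. The radical of its tensor field is one, as a second application of Lemma \ref{lem:RR} shows (Proposition \ref{prop:Radical}). Like \cite{MS}, we start from the moduli spaces for fixed $\delta$ of \cite{MunPap}. Apart from these, we use only textbook facts on sheaves, reductive groups, and affine quotients. The appendix, which is not needed for the main theorem, completes an elementary proof of the corresponding result for arbitrary tensor fields (\cite{MS}, Theorem 2.11).

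Several ideas are borrowed. Testing a tensor field against the Harder--Narasimhan filtration, weighted by its slopes, is the strategy of \cite{GLSS}, Theorem 4.2.1, and \cite{MS}, Theorem 2.9. Lemma \ref{lem:LP} is a quantitative form of Schmitt's reduction to finitely many weights (see \cite{SchGlob}). Lemma \ref{lem:KK} is due to Kraft and Kuttler (\cite{GLSS}, Proposition 2.1.2), and we include the short proof of Bate, Martin, R\"ohrle, and Tange (\cite{BMRT}, Theorem 3.3). Estimating slopes by twisting until there are enough sections is a classical device, and the use of the radical is modeled on the case of bilinear forms (cf.\ \cite{GS}).

\section{Three elementary lemmas}

Let $C$ be a connected reduced projective curve over $\C$, $g:=h^1(C,\Oh_C)$, and $\L$ an ample line bundle on $C$. We denote the irreducible components by $C_1,...,C_t$, their generic points by $\eta_1,...,\eta_t$, and their function fields by $\K_1,...,\K_t$, and we set $\ell_j:=\deg(\L_{|C_j})$. A coherent sheaf $\F$ is \emph{torsion free}, if it has no non-zero subsheaf with finite support. It may vanish on some components. A subsheaf of such a sheaf is \emph{saturated}, if the quotient is torsion free. Saturated subsheaves correspond bijectively to tuples of subspaces of the generic stalks $\F_{\eta_1},...,\F_{\eta_t}$.

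The \emph{total rank} and the \emph{slope} of a torsion free sheaf $\F\neq0$ are
\[
\trk(\F):=\sum_{j=1}^t\ell_j\cdot\dim_{\K_j}(\F_{\eta_j})\q\hbox{and}\q \ol\chi(\F):=\frac{\chi(\F)}{\trk(\F)}.
\]
By Riemann--Roch, $\ol\chi(\F\otimes\L^n)=\ol\chi(\F)+n$. The sheaf $\F$ has a Harder--Narasimhan filtration with respect to $\ol\chi$ (\cite{HL}, Theorem 1.3.4). Its first slope $\ol\chi_{\max}(\F)$ is the largest slope of a subsheaf of $\F$, and its last slope $\ol\chi_{\min}(\F)$ is the smallest slope of a torsion free quotient.

\begin{Lem}\label{lem:RR}
Let $\F_1,...,\F_a$ be torsion free sheaves of rank at most $r$ on every component. If there is a non-zero homomorphism $\psi\colon\F_1\otimes\cdots\otimes\F_a\lra\Oh_C$, then
\[
\ol\chi_{\min}(\F_1)+\cdots+\ol\chi_{\min}(\F_a)\le a(rg+1).
\]
\end{Lem}

\begin{proof}
Let $\F$ be torsion free of rank at most $r$ on every component, and let $\F'$ be the saturation of the subsheaf generated by $H^0(\F)$. A general $r$-tuple of sections gives a homomorphism $\Oh_C^{\oplus r}\lra\F'$ whose cokernel has finite support, so that $h^1(\F')\le rg$. Since $h^0(\F')=h^0(\F)$,
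\[
\chi(\F/\F')=h^1(\F')-h^1(\F)\le rg.
\]
Hence, $\ol\chi_{\min}(\F)>rg$ implies $\F'=\F$, i.e., that the global sections span all generic stalks of $\F$.

This applies to $\F_k\otimes\L^{n_k}$ with $n_k:=\lfloor rg+1-\ol\chi_{\min}(\F_k)\rfloor$, $k=1,...,a$. As $C$ is reduced, $\psi$ is non-zero at some generic point. Evaluating $\psi$ on suitable global sections thus produces a non-zero section of $\L^{n_1+\cdots+n_a}$. Therefore, $n_1+\cdots+n_a\ge0$.
\end{proof}

For $s\ge1$, let $\Delta\subset\R^s$ be the simplex of all $m=(m_1,...,m_s)$ with non-negative entries and $m_1+\cdots+m_s=1$.

\begin{Lem}\label{lem:LP}
Let $s<\alpha$ and $M$ be positive integers and $N:=\alpha!\cdot M^\alpha$. Suppose that $\mu\colon\R^s\lra\R$ is the maximum of a non-empty set of linear forms with integer coefficients of absolute value at most $M$. For every linear form $P$ and every $\delta>0$, the function $P+\delta\mu$ attains its minimum on $\Delta$ at a rational point $m$ with $\mu(m)=0$ or $|\mu(m)|\ge1/N$.
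\end{Lem}

\begin{proof}
The polyhedron $\{\,(m,y)\in\Delta\times\R\,|\,y\ge\mu(m)\,\}$ contains no line, and $P(m)+\delta y$ is bounded from below on it. So, the minimum is attained at a vertex, and there $y=\mu(m)$. A vertex is the unique solution of $s+1\le\alpha$ linear equations with integer coefficients of absolute value at most $M$. By Cramer's rule, its coordinates are fractions with denominator at most $N$.
\end{proof}

Let $W$ be a finite dimensional vector space over an algebraically closed field of characteristic zero and $\varrho$ a one parameter subgroup of $\GL(W)$. Write $W^\gamma$ for the subspace on which $\varrho(z)$ acts by $z^\gamma$. The \emph{weighted flag} of $\varrho$ is the family of subspaces $\bigoplus_{\gamma'\le\gamma}W^{\gamma'}$, $\gamma\in\Z$.

\begin{Lem}[Kraft--Kuttler]\label{lem:KK}
Let $\GL(W)$ act transitively from the right on an affine variety $X$, and let $x\in X$. If $x_0:=\lim_{z\to0}x\cdot\varrho(z)$ exists in $X$, then $x$ is fixed by a one parameter subgroup which has the same weighted flag as $\varrho$.
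\end{Lem}

\begin{proof}
Let $Q$ be the stabilizer of the flag and $U$ the unipotent radical of the opposite parabolic subgroup defined by $\varrho$. The big cell $UQ$ is open in $\GL(W)$, and orbit maps are open. So, $x_0\cdot UQ$ is an open neighborhood of $x_0$. It contains $x\cdot\varrho(z)$ for some $z$, hence also $x$. Write $x=y\cdot q$ with $y=x_0\cdot u$, $u\in U$, and $q\in Q$. Since $\varrho$ fixes $x_0$,
\[
y\cdot\varrho(z)=\bigl(x\cdot\varrho(z)\bigr)\cdot\bigl(\varrho(z)^{-1}q^{-1}\varrho(z)\bigr)=x_0\cdot\bigl(\varrho(z)^{-1}u\,\varrho(z)\bigr).
\]
The middle term has a limit for $z\to0$, and the last one for $z\to\infty$. A morphism from ${\mathbb P}^1$ to $X$ is constant. Thus, $\varrho$ fixes $y$, and $q^{-1}\varrho q$ fixes $x$.
\end{proof}

\section{Swamps}\label{sec:Swamps}

Fix positive integers $r,a,b$ and an integer $\chi$. We will use the constants
\begin{gather*}
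\alpha:=r\cdot\deg(\L),\qquad c:=rg+1+|\chi|,\qquad N:=\alpha!\cdot(a\alpha)^\alpha,\\
B:=ac\alpha N,\qquad \delta_\infty:=\alpha^2BN.
\end{gather*}
A \emph{swamp} is a pair $(\E,\varphi)$ in which $\E$ is torsion free of rank $r$ on every component, so that $\trk(\E)=\alpha$, and $\varphi\colon(\E^{\otimes a})^{\oplus b}\lra\Oh_C$ is a non-zero homomorphism. Unless stated otherwise, we assume $\chi(\E)=\chi$.

A \emph{weighted filtration} $(\E_\bullet,m)$ consists of saturated subsheaves
\[
0=\E_0\subsetneq\E_1\subsetneq\cdots\subsetneq\E_s\subsetneq\E_{s+1}=\E,\q s\ge1,
\]
and of $m\in(\Q_{>0})^s$. Note that $s<\alpha$. Its \emph{weights} are
\[
\gamma_i:=\sum_{k=1}^sm_k\trk(\E_k)-\alpha\sum_{k=i}^sm_k,\q i=1,...,s+1.
\]
They are characterized by
\begin{equation}\label{eq:Weights}
\gamma_{i+1}-\gamma_i=\alpha m_i\q\hbox{and}\q\sum_{i=1}^{s+1}\gamma_i\trk(\E_i/\E_{i-1})=0.
\end{equation}
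So, instead of $m$, we may prescribe rational numbers $\gamma_1<\cdots<\gamma_{s+1}$ which satisfy the second equation. Call a tuple $(i_1,...,i_a)$ \emph{active}, if $\varphi$ is non-zero on $(\E_{i_1}\otimes\cdots\otimes\E_{i_a})^{\oplus b}$, and set
\begin{align*}
\chi(\E_\bullet,m)&:=\sum_{i=1}^sm_i\bigl(\chi(\E)\trk(\E_i)-\alpha\chi(\E_i)\bigr)=\alpha\sum_{i=1}^sm_i\trk(\E_i)\bigl(\ol\chi(\E)-\ol\chi(\E_i)\bigr),\\
\mu(\E_\bullet,m)&:=\max\bigl\{\,-\gamma_{i_1}-\cdots-\gamma_{i_a}\,\big|\,(i_1,...,i_a)\hbox{ is active}\,\bigr\}.
\end{align*}
For $\delta\in\Q_{>0}$, the swamp is \emph{$\delta$-(semi)stable}, if all weighted filtrations satisfy
\[
\chi(\E_\bullet,m)+\delta\cdot\mu(\E_\bullet,m)\ (\ge)\ 0.
\]
Here, $(\ge)$ means $>$ for stability and $\ge$ for semistability. The swamp is \emph{asymptotically (semi)stable}, if $\mu(\E_\bullet,m)\ge0$ for all weighted filtrations, and $\chi(\E_\bullet,m)\ (\ge)\ 0$ for those with $\mu(\E_\bullet,m)=0$.

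For fixed $\E_\bullet$, the above formulas make sense for all $m\in\R^s$. The function $\chi(\E_\bullet,-)$ is linear, and $\mu(\E_\bullet,-)$ is as in Lemma \ref{lem:LP}, with $M=a\alpha$. Every rational point $m\in\Delta$ defines a weighted filtration, by omitting the $\E_i$ with $m_i=0$. The omission changes neither function. Indeed, $m_i=0$ means $\gamma_i=\gamma_{i+1}$, and an active tuple stays active when an entry $i$ is raised to $i+1$.

\subsection*{Boundedness}
Let $\E_\bullet$ be the Harder--Narasimhan filtration of $\E$, with slopes $\nu_1>\cdots>\nu_{s+1}$. Its \emph{canonical weights} are $\gamma_i:=\ol\chi(\E)-\nu_i$. They increase and satisfy the second equation in \eqref{eq:Weights}. Since $\nu_i=\ol\chi_{\min}(\E_i)$, Lemma \ref{lem:RR} shows that
\begin{equation}\label{eq:HN}
-\gamma_{i_1}-\cdots-\gamma_{i_a}\le a\bigl(rg+1-\ol\chi(\E)\bigr)
\end{equation}
for every active tuple. This holds for any value of $\chi(\E)$.

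\begin{Thm}\label{thm:Bounded}
If $(\E,\varphi)$ is asymptotically semistable or $\delta$-semistable for some $\delta>0$, then
\[
\ol\chi_{\max}(\E)-\ol\chi_{\min}(\E)\le B.
\]
\end{Thm}

\begin{proof}
We may assume that the Harder--Narasimhan filtration $\E_\bullet$ has $s\ge1$. As $\ol\chi(\E_i)>\ol\chi(\E)$ for $i=1,...,s$, the function $\chi(\E_\bullet,-)$ is negative on $\Delta$. Either hypothesis then forces $\mu(\E_\bullet,-)$ to be positive at all rational points of $\Delta$. By Lemma \ref{lem:LP} with $P=0$, it is at least $1/N$ on $\Delta$. The canonical weights correspond to $m_i=(\nu_i-\nu_{i+1})/\alpha$. So, homogeneity and \eqref{eq:HN} give
\[
\frac{\nu_1-\nu_{s+1}}{\alpha N}=\frac{m_1+\cdots+m_s}{N}\le\mu(\E_\bullet,m)\le ac.\qedhere
\]
\end{proof}

\begin{Cor}\label{cor:Asymptotic}
Let $\delta>\delta_\infty$, and suppose that $\mu(\E_\bullet,m)\ge0$ for all weighted filtrations. Then, $(\E,\varphi)$ is $\delta$-(semi)stable if and only if it is asymptotically (semi)stable.
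\end{Cor}

\begin{proof}
The ``only if'' part is clear. Let $(\E,\varphi)$ be asymptotically (semi)stable and fix $\E_\bullet$. It suffices to check the inequality of $\delta$-(semi)stability at the minimizing point $m\in\Delta$ which Lemma \ref{lem:LP} provides for $P=\chi(\E_\bullet,-)$. If $\mu(\E_\bullet,m)=0$, it holds by assumption. Otherwise, $\mu(\E_\bullet,m)\ge1/N$, and Theorem \ref{thm:Bounded} yields
\[
\chi(\E_\bullet,m)+\delta\cdot\mu(\E_\bullet,m)\ge-\alpha^2B+\frac\delta N>0.\qedhere
\]
\end{proof}

\section{Singular principal bundles}

From now on, $C$ has at most nodes as singularities. Let $G$ be a semisimple linear algebraic group, $\sigma\colon G\lra\SL(V)$ a faithful representation, and $r:=\dim_\C(V)$. For a torsion free sheaf $\E$ of rank $r$ on every component, put $\A:=\Sym^\star(\E\otimes V)^G$. A \emph{pseudo $G$-bundle} is a pair $(\E,\tau)$ in which $\tau\colon\A\lra\Oh_C$ is a homomorphism of $\Oh_C$-algebras other than the projection onto degree zero. We continue to assume $\chi(\E)=\chi$.

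Let $\ol\K_j$ be an algebraic closure of $\K_j$ and $W_j:=\E_{\eta_j}\otimes_{\K_j}\ol\K_j$. Extending scalars for $V$ and $G$ to $\ol\K_j$, we see that $\tau$ defines a point $x_j$ of
\[
Y_j:=\Spec\bigl(\Sym^\star(W_j\otimes V)^G\bigr)=\Hom(W_j,V^\vee)\catqot G,\q j=1,...,t.
\]
It may be lifted to a linear map $h_j\colon W_j\lra V^\vee$. The group $\GL(W_j)$ acts on $Y_j$ from the right, by composition. Since $\sigma$ takes values in $\SL(V)$, the determinant with respect to some bases is a function on $Y_j$. It is non-zero precisely on
\[
X_j:=\Isom(W_j,V^\vee)/G,
\]
an affine variety on which $\GL(W_j)$ acts transitively. One calls $(\E,\tau)$ a \emph{singular principal $G$-bundle}, if $x_j\in X_j$ for all $j$. In this case, the isomorphisms $\E\lra V^\vee\otimes\Oh_C$ which induce $\tau$ form a principal $G$-bundle $\cP$ over a dense open subset of $C$.

Let $\ul\la=(\la_1,...,\la_t)$ be a tuple of one parameter subgroups $\C^\star\lra G$, not all of them constant, and let $Q_G(\la_j)\subset G$ be the parabolic subgroup which stabilizes the weighted flag of $\la_j$ in $V^\vee$. A \emph{reduction} of $(\E,\tau)$ to $\ul\la$ is a tuple $\ul\beta$ of $\K_j$-rational points $\beta_j$ of $\cP_{\eta_j}/Q_G(\la_j)$, $j=1,...,t$. Pulling back the flag of $\la_j$ embeds $\cP_{\eta_j}/Q_G(\la_j)$ as a closed subvariety into a flag variety of $\E_{\eta_j}$. So, $\beta_j$ defines a weighted flag in $\E_{\eta_j}$. Let $\gamma_1<\cdots<\gamma_{s+1}$ be all the weights of $\la_1,...,\la_t$ on $V^\vee$, and let $\E_i$ be the saturated subsheaf whose generic stalks are the members of index $\gamma_i$ of these flags. The weights of each $\la_j$, counted with multiplicity, add up to zero. Thus, \eqref{eq:Weights} defines a weighted filtration $(\E(\ul\beta)_\bullet,m(\ul\beta))$. Following \cite{MS}, a singular principal $G$-bundle is \emph{(semi)stable}, if
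\[
\chi\bigl(\E(\ul\beta)_\bullet,m(\ul\beta)\bigr)\ (\ge)\ 0
\]
for all $\ul\la$ and all reductions $\ul\beta$ to $\ul\la$.

\subsection*{The associated swamp}
As in \cite{MunPap}, \S\S 4 and 5, fix $e$, such that the algebras $\A$ are generated in degrees at most $e$, and set $a:=e!$. Given a surjection $\pi\colon(\E^{\otimes a})^{\oplus b}\lra\A_a$ onto the part of degree $a$ which is functorial in $\E$, put $\varphi_\tau:=\tau\circ\pi$. Every homogeneous generator of positive degree has a power in $\A_a$, so that $\varphi_\tau\neq0$. The pseudo $G$-bundle is \emph{$\delta$-(semi)stable}, if the swamp $(\E,\varphi_\tau)$ is.

Consider a weighted filtration, rescaled so that its weights are integers. For each $j$, choose a one parameter subgroup $\varrho_j$ of $\GL(W_j)$ whose weighted flag is the one induced on $W_j$. Decompose $W_j^{\otimes a}$ into weight spaces. Since $\pi$ is equivariant and surjective, $-\mu(\E_\bullet,m)$ is the smallest exponent of $z$ that occurs in the Laurent polynomials
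\[
f\bigl(x_j\cdot\varrho_j(z)\bigr),\q f\in\Sym^a(W_j\otimes V)^G,\ j=1,...,t.
\]
Using the powers of the generators again, we infer
\begin{equation}\label{eq:Limit}
\mu(\E_\bullet,m)\le0\q\Longleftrightarrow\q\lim_{z\to0}x_j\cdot\varrho_j(z)\hbox{ exists in }Y_j,\ j=1,...,t.
\end{equation}
Moreover, if $\mu(\E_\bullet,m)<0$, then all homogeneous invariants of positive degree vanish at these limits.

This description also shows that $\mu$, and hence $\delta$-(semi)stability, does not depend on $\pi$. In \cite{MunPap}, $\pi$ is assembled from products of Reynolds operators. We take $b=r^a$ and let $\pi$ be the multiplication $(\E\otimes V)^{\otimes a}\lra\Sym^a(\E\otimes V)$ followed by the Reynolds operator. Then, $\varphi_\tau$ is a symmetric $a$-linear form on $\E\otimes V$.

\begin{Prop}\label{prop:Radical}
For $\delta>\alpha^2B$, every $\delta$-semistable pseudo $G$-bundle $(\E,\tau)$ is a singular principal $G$-bundle.
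\end{Prop}

\begin{proof}
Consider the radical of $\varphi_\tau$,
\[
\cR:=\ker\Bigl(\E\lra\ul{\Hom}\bigl(V\otimes(\E\otimes V)^{\otimes(a-1)},\Oh_C\bigr)\Bigr).
\]
It is saturated, because the target is torsion free, and $\cQ:=\E/\cR$ is non-zero. Suppose that $x_j\notin X_j$ for some $j$, and pick $0\neq w\in\ker(h_j)$. The ideal of $\Sym^\star(W_j\otimes V)$ generated by $w\otimes V$ vanishes at $h_j$. It is $G$-stable and therefore preserved by the Reynolds operator. Hence, $w\in\cR_{\eta_j}\otimes\ol\K_j$, and $\cR\neq0$.

We test the filtration $\E_\bullet\colon0\subsetneq\cR\subsetneq\E$ with $m=1$. By symmetry, the only active tuple is $(2,...,2)$, so that
\[
\mu(\E_\bullet,1)=-a\trk(\cR)\le-a.
\]
Let $\cQ_1$ be the first step of the Harder--Narasimhan filtration of $\cQ$. By the definition of $\cR$, some component of $\varphi_\tau$ induces a non-zero homomorphism $\cQ_1\otimes\E^{\otimes(a-1)}\lra\Oh_C$. Lemma \ref{lem:RR} and Theorem \ref{thm:Bounded} give
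\[
\ol\chi(\cQ)\le\ol\chi_{\min}(\cQ_1)\le a(rg+1)-(a-1)\bigl(\ol\chi(\E)-B\bigr).
\]
Thus, $\ol\chi(\cQ)-\ol\chi(\E)\le ac+(a-1)B\le aB$, and
\[
\chi(\E_\bullet,1)=\alpha\trk(\cQ)\bigl(\ol\chi(\cQ)-\ol\chi(\E)\bigr)\le a\alpha^2B.
\]
Altogether, $\chi(\E_\bullet,1)+\delta\cdot\mu(\E_\bullet,1)\le a(\alpha^2B-\delta)<0$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:Reductions}
Let $(\E,\tau)$ be a singular principal $G$-bundle. Then, $\mu(\E_\bullet,m)\ge0$ for every weighted filtration. Equality holds if and only if $(\E_\bullet,m)$ comes from a reduction, after rescaling $m$. In particular, $(\E,\tau)$ is (semi)stable if and only if $(\E,\varphi_\tau)$ is asymptotically (semi)stable.
\end{Prop}

\begin{proof}
Suppose that $\mu(\E_\bullet,m)\le0$, make the weights integral, and choose the $\varrho_j$ as above. Write $\det(\varrho_j(z))=z^{d_j}$. Then,
\[
\det\bigl(x_j\cdot\varrho_j(z)\bigr)=z^{d_j}\det(x_j)\q\hbox{and}\q\det(x_j)\neq0.
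\]
By \eqref{eq:Limit}, $d_j\ge0$ for all $j$. By \eqref{eq:Weights}, $\ell_1d_1+\cdots+\ell_td_t=0$. So, all $d_j$ are zero, and the determinant does not vanish at the limits in \eqref{eq:Limit}. It follows that $\mu(\E_\bullet,m)=0$ and that the limits lie in the $X_j$.

By Lemma \ref{lem:KK}, we may assume that $\varrho_j$ fixes $x_j$. This means that $h_j\varrho_jh_j^{-1}$ is a one parameter subgroup of $G$ over $\ol\K_j$, acting on $V^\vee$. Maximal tori being conjugate, we may move $h_j$ within its $G$-orbit so that $h_j\varrho_jh_j^{-1}$ becomes a one parameter subgroup $\la_j$ defined over $\C$. Now, $h_j$ carries the weighted flag in $W_j$ to that of $\la_j$. So, the flag in $\E_{\eta_j}$, which is a $\K_j$-rational point of the flag variety, lies on the closed subvariety $\cP_{\eta_j}/Q_G(\la_j)$. These points form the desired reduction. Not all $\la_j$ are constant, because $s\ge1$.

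Conversely, given a reduction $\ul\beta$ to $\ul\la$, choose $h_j$ to represent $\beta_j$. We may then take $\varrho_j=h_j^{-1}\la_jh_j$, and this fixes $x_j$. By \eqref{eq:Limit}, $\mu(\E(\ul\beta)_\bullet,m(\ul\beta))\le0$, and we have just seen that this forces equality.
\end{proof}

\subsection*{The moduli space}
A family of pseudo $G$-bundles over a scheme $S$ of finite type over $\C$ consists of an $S$-flat coherent sheaf $\E_S$ on $S\times C$ and an algebra homomorphism $\Sym^\star(\E_S\otimes V)^G\lra\Oh_{S\times C}$ which restrict to a pseudo $G$-bundle over every closed point of $S$. All further conditions, such as $\delta$-semistability or being a semistable singular principal $G$-bundle, are imposed on these restrictions. We use the following result of \cite{MunPap}, \S 6, where pseudo $G$-bundles go by the name of singular principal $G$-bundles: \emph{for each $\delta\in\Q_{>0}$, the functor of isomorphy classes of families of $\delta$-semistable pseudo $G$-bundles with Euler characteristic $\chi$ has a projective coarse moduli scheme ${\mathcal{SPB}}(\sigma)^{\delta\text{-}\mathrm{ss}}_\chi$.}

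\begin{Thm}\label{thm:Main}
Let $C$ be a connected nodal projective curve with an ample line bundle $\L$, $\sigma\colon G\lra\SL(V)$ a faithful representation of a semisimple linear algebraic group, $\chi\in\Z$, and $\delta>\delta_\infty$ a rational number.

{\rm i)} A pseudo $G$-bundle $(\E,\tau)$ with $\chi(\E)=\chi$ is $\delta$-(semi)stable if and only if it is a (semi)stable singular principal $G$-bundle.

{\rm ii)} The semistable singular principal $G$-bundles $(\E,\tau)$ with $\chi(\E)=\chi$ have a projective moduli scheme, namely ${\mathcal{SPB}}(\sigma)^{\delta\text{-}\mathrm{ss}}_\chi$.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:Radical}, we may assume in i) that $(\E,\tau)$ is a singular principal $G$-bundle. By Proposition \ref{prop:Reductions} and Corollary \ref{cor:Asymptotic}, both conditions then say that $(\E,\varphi_\tau)$ is asymptotically (semi)stable. So, the two moduli functors coincide, and ii) follows.
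\end{proof}

\section*{Summary and outlook}

The threshold $\delta_\infty=ac\alpha^3N^2$ involves only $a$, $r$, $g$, $\deg(\L)$, and $\chi$. For stable curves of genus $g$, one value of $a$ may be used for all curves (\cite{MunPap}, Theorem 5.5), and $\L$ may be taken to be a fixed power of $\omega_C$. So, a single $\delta$ works over all of $\ol{\mathcal M}_g$, and the universal moduli space of \cite{MunUniv} for this $\delta$ parameterizes semistable singular principal $G$-bundles, as observed in \cite{MS}. We have made no attempt to optimize $\delta_\infty$. The nature of the singularities of $C$ played no role in the proof of Theorem \ref{thm:Main}, i), so the argument is available on other reduced curves as well.

\section*{Appendix}

\renewcommand\thesection{\Alph{section}}
\setcounter{section}{1}
\setcounter{Thm}{0}

We return to the arbitrary swamps of Section \ref{sec:Swamps}. Theorem \ref{thm:Bounded} contains Part i) of \cite{MS}, Theorem 2.11. Here, we prove Part ii). A general swamp may have a filtration with $\mu<0$ although its radical is zero. In that case, we use the filtration to modify $\E$ along a divisor and apply \eqref{eq:HN} to the modified sheaf. Set $k:=(c+2)(a\alpha N+1)$.

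\begin{Prop}
For $\delta>\max\{\,\delta_\infty,\alpha k^2/(4a)\,\}$, a swamp $(\E,\varphi)$ is $\delta$-(semi)stable if and only if it is asymptotically (semi)stable.
\end{Prop}

\begin{proof}
By Corollary \ref{cor:Asymptotic}, it suffices to show that $(\E,\varphi)$ is not $\delta$-semistable, if some weighted filtration has $\mu(\E_\bullet,m)<0$. By Lemma \ref{lem:LP} with $P=0$, we may assume $m\in\Delta$ and $\mu(\E_\bullet,m)\le-1/N$. Then, $|\gamma_i|\le\alpha$. The integers
\[
n_i:=\bigl\lceil(c+2)(aN\gamma_i-1)\bigr\rceil,\q i=1,...,s+1,
\]
form a non-decreasing sequence with $|n_i|\le k$, and $n_{i_1}+\cdots+n_{i_a}\ge0$ for every active tuple. Moreover, $\sum_in_i\trk(\E_i/\E_{i-1})\le-(c+1)\alpha$, by \eqref{eq:Weights}.

Choose an effective divisor $D$ in the smooth locus of $C$ which has degree $\ell_j$ on $C_j$, $j=1,...,t$, and put
\[
\E':=\sum_{i=1}^{s+1}\E_i(-n_iD)\subset\E(kD).
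\]
The inequalities for the active tuples show that $\varphi$ is regular on $\E'$. Near $D$, the filtration $\E_\bullet$ splits, and $\E'$ is the direct sum of the sheaves $(\E_i/\E_{i-1})(-n_iD)$. Hence,
\[
\ol\chi(\E')=\ol\chi(\E)-\frac1\alpha\sum_in_i\trk(\E_i/\E_{i-1})\ge rg+2.
\]
Let $\E'_\bullet$ be the Harder--Narasimhan filtration of $\E'$. Denote its graded pieces by $\ol\E{}'_i$, their total ranks by $\alpha_i$, and the canonical weights by $\gamma'_i$. By \eqref{eq:HN}, $\gamma'_{i_1}+\cdots+\gamma'_{i_a}\ge a$ for all tuples which are active for $\E'_\bullet$. In particular, this filtration is non-trivial. Let $\F_i\subset\E$ be the saturated subsheaf which agrees with $\E'_i$ away from $D$. Together with the $\gamma'_i$, we obtain a weighted filtration $(\F_\bullet,m')$ of $\E$ with $\mu(\F_\bullet,m')\le-a$.

Since $\E'(-kD)\subset\E\subset\E'(kD)$, the sheaf $\F_i/\F_{i-1}$ lies between $\ol\E{}'_i(-kD)$ and $\ol\E{}'_i(kD)$. So, its Euler characteristic differs from $\chi(\ol\E{}'_i)=\alpha_i(\ol\chi(\E')-\gamma'_i)$ by at most $k\alpha_i$. Summation by parts and $\sum_i\alpha_i\gamma'_i=0$ give
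\[
\chi(\F_\bullet,m')=\sum_i\gamma'_i\cdot\chi(\F_i/\F_{i-1})\le\sum_i\alpha_i\bigl(k|\gamma'_i|-|\gamma'_i|^2\bigr)\le\frac{\alpha k^2}{4}<a\delta.
\]
Thus, $(\F_\bullet,m')$ violates $\delta$-semistability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans.\ Amer.\ Math.\ Soc.\ 365 (2013); arXiv:0904.4853.

\bibitem{GHZ} T.L.~G\'omez, A.~Fernandez Herrero, A.~Zamora, \emph{The moduli stack of principal $\rho$-sheaves and Gieseker--Harder--Narasimhan filtrations}, arXiv:2107.03918.

\bibitem{GLSS} T.L.~G\'omez, A.~Langer, A.H.W.~Schmitt, I.~Sols, \emph{Moduli spaces for principal bundles in arbitrary characteristic}, Adv.\ Math.\ 219 (2008), 1177--1245.

\bibitem{GS} T.L.~G\'omez, I.~Sols, \emph{Stable tensors and moduli space of orthogonal sheaves}, arXiv:math/0103150.

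\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Lan} A.~Langer, \emph{Moduli spaces of principal bundles on singular varieties}, Kyoto J.\ Math.\ 53 (2013); arXiv:1108.6165.

\bibitem{MunPap} \'A.L.~Mu\~noz Casta\~neda, \emph{On the moduli space of singular principal $G$-bundles over stable curves}, arXiv:1806.09741; published version in Adv.\ Geom.\ 20 (2020). Numbers refer to the arXiv version.

\bibitem{MunUniv} \'A.L.~Mu\~noz Casta\~neda, \emph{A compactification of the universal moduli space of principal $G$-bundles}, arXiv:1806.06300.

\bibitem{MS} \'A.L.~Mu\~noz Casta\~neda, A.H.W.~Schmitt, \emph{Singular principal bundles on reducible nodal curves}, Trans.\ Amer.\ Math.\ Soc.\ 374 (2021); arXiv:1911.01578. Numbers refer to the arXiv version.

\bibitem{Pan} R.~Pandharipande, \emph{A compactification over $\ol{M}_g$ of the universal moduli space of slope-semistable vector bundles}, J.\ Amer.\ Math.\ Soc.\ 9 (1996), 425--471.

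\bibitem{SchGlob} A.H.W.~Schmitt, \emph{Global boundedness for decorated sheaves}, Int.\ Math.\ Res.\ Not.\ (2004); arXiv:math/0405418.

\bibitem{Wil} A.~Wilson, \emph{Compactifications of moduli of $G$-bundles and conformal blocks}, arXiv:2104.07549.

\end{thebibliography}

\end{document}
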